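\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\act}{\curvearrowright}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Hypersmoothness for positive cones of ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\begin{abstract}
We show that every Borel action of the positive cone of a countable totally preordered abelian group generates a hypersmooth equivalence relation, with no assumption on fibers or stabilizers. This contains both Dougherty-Jackson-Kechris's theorem on a single Borel map and Gao-Jackson's theorem on abelian groups. As applications, we obtain hyperfiniteness of boundary actions for $\Lambda$-trees, and we determine the convex cones in the plane whose lattice points have only hypersmooth Borel actions.
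\end{abstract}

\section{Introduction}

A Borel equivalence relation is hypersmooth when it is an increasing union of smooth ones. For relations with countable classes, this is the same as hyperfiniteness. Two basic sources of hypersmooth relations come from commutative dynamics. Dougherty-Jackson-Kechris proved in \cite[Theorem 8.1]{DJK94} that every Borel action of the monoid $\NN$ generates a hypersmooth equivalence relation, and Gao-Jackson proved in \cite{GJ15} the same for every countable abelian group. These theorems suggested that the conclusion might hold for all countable commutative monoids (see \cite[Question 1.4]{SWY26}).

This is true for actions by bounded-to-one maps by the work of Shinko-Weilacher-Yu \cite{SWY26} (see also \cite{GHZ26,Wan26,WYZ26}). In general it is false. Bursics, Imolay-Kocsis, Lyons, and Vidny\'anszky recently constructed a non-hypersmooth Borel action of $\NN^2$ in \cite{BILV26}, where independent examples due to Wang are also reported. Their counterexample leaves the problem of finding a correct common generalization of the two classical theorems.

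What $\NN$ shares with abelian groups, and $\NN^2$ lacks, is that of any two elements one divides the other. We settle the problem for all countable cancellative commutative monoids with this property.

\begin{thm}\label{thm:ordered}
Let $G$ be a countable abelian group and $M$ be a submonoid of $G$ such that $G=M\cup(-M)$. For every Borel action of $M$ on a standard Borel space $X$, the orbit equivalence relation $E_M^X$ is hypersmooth. In particular, $E_M^X$ is hyperfinite if $M$ acts by countable-to-one maps.
\end{thm}

The cases $M=\NN\subset\ZZ$ and $M=G$ are the two theorems above. Other examples are $\QQ_{\ge0}$, the lexicographic cones in $\ZZ^k$, and the half-plane $\{(a,b)\in\ZZ^2\mid a+b\sqrt2\ge0\}$. For $\QQ_{\ge0}$ and the half-plane, we know of no earlier result that covers even the countable-to-one actions.

The difficulty is that marker arguments for abelian groups start from finite Borel colorings, and a non-injective Borel map need not have any. We get around this by a dichotomy. Suppose that $M=\{\varphi\ge0\}$ for a homomorphism $\varphi\colon G\to\RR$, and regard $\varphi$ as time. We assign a cost to each point of a forward orbit and consider the latest time that can be reached at cost $\lambda$. If this time is at least $\sqrt\lambda$ infinitely often, then Cole-Vishkin's color reduction \cite{CV86} produces a finite coloring in a given direction. Otherwise, averaging over $\lambda$ produces moments in the distant future on which nearby points almost agree, and the time remaining until such a moment colors a large window of the orbit. Colorings of windows turn out to be enough for a version of Gao-Jackson's orthogonal marker method.

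The same proof applies to every submonoid containing a translate of a half-space. Combining this with the obstruction found in \cite{BILV26}, we get a complete answer for convex cones in the plane.

\begin{thm}\label{thm:cones}
Let $C\subset\RR^2$ be a convex cone with nonempty interior such that $0\in C$, and set $M=C\cap\ZZ^2$. Then, $E_M^X$ is hypersmooth for every Borel action $M\act X$ if and only if $C$ contains an open half-plane.
\end{thm}

The non-hypersmooth relations in Theorem \ref{thm:cones} have uncountable classes. We do not settle whether two commuting countable-to-one Borel maps always generate a hyperfinite equivalence relation.

Section \ref{sec:prelim} fixes terminology and lists the standard facts we use. Section \ref{sec:ordered} contains the proof of Theorem \ref{thm:ordered} and its application to $\Lambda$-trees. Section \ref{sec:cones} is devoted to Theorem \ref{thm:cones}.

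\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{0,1,2,\cdots\}$. Every countable set comes with a fixed enumeration, to which the word ``first'' refers.

\begin{defn}
A Borel equivalence relation $E$ on a standard Borel space $X$ is \textbf{smooth} if there is a Borel map $h$ from $X$ to a standard Borel space such that $x\,E\,y\iff h(x)=h(y)$. It is \textbf{hypersmooth} (resp.\ \textbf{hyperfinite}) if it is the union of an increasing sequence of Borel equivalence relations that are smooth (resp.\ have finite classes).
\end{defn}

Hypersmoothness pulls back under Borel reductions, and it can be checked separately on each piece of a countable partition into invariant Borel sets. A hypersmooth relation with countable classes is hyperfinite by \cite[Theorem 5.1]{DJK94}.

\begin{defn}
Let $M$ be a submonoid of a countable abelian group $G$, and let $M$ act on a standard Borel space $X$ by Borel maps. The \textbf{orbit equivalence relation} is given by
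\begin{align*}
x\,E_M^X\,y\iff \exists\,a,b\in M,\ ax=by.
\end{align*}
The \textbf{eventual stabilizer} of $x\in X$ is $S(x)=\{a-b\mid a,b\in M,\ ax=bx\}$.
\end{defn}

By commutativity, $S(x)$ is a subgroup of $G$ and depends only on the $E_M^X$-class of $x$.

\begin{defn}
Let $f\colon X\to X$ be a map. A function $c$ on $X$ is \textbf{proper for $f$} if $c(f(x))\neq c(x)$ whenever $f(x)\ne x$.
\end{defn}

Every Borel automorphism has a proper Borel function with values in $\{0,1,2\}$, because a Borel graph of degree at most 2 has a Borel 3-coloring \cite[Proposition 4.6]{KST99}.

\begin{defn}\label{def:CV}
Let $f\colon X\to X$ have no fixed point and let $c\colon X\to 2^\NN$ be proper for $f$. The \textbf{Cole-Vishkin reduction} $c'\colon X\to\NN$ is defined by $c'(x)=2i+c(x)(i)$, where $i$ is the least index at which $c(x)$ and $c(f(x))$ differ. We apply this to $\NN$-valued functions through binary expansions.
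\end{defn}

The function $c'$ is again proper for $f$. If $c$ is $\NN$-valued and $c(x),c(f(x))<2^k$, then $c'(x)<2k$.

\section{Positive cones of ordered groups}\label{sec:ordered}

Throughout this section, $G$ is a countable abelian group generated by $g_1,g_2,\cdots$, and $M$ is a submonoid of $G$. For $n\ge1$ and $r\in\NN$, set $B_n(r)=\{\sum_{i=1}^nk_ig_i\mid k_i\in\ZZ,\ |k_i|\le r\}$. Starting from $r_0=1$, define
\begin{align*}
t_n&=6r_{n-1}, & r_n&=3t_n(6^{n+1}+1), \\
A_n&=B_n(4r_n), & K_n&=4^{|A_n|}, & W_n&=B_n((K_n+9)r_n).
\end{align*}
The finite sets $W_n$ increase to $G$. Each $r_n$ with $n\ge 1$ is even and satisfies $r_n\ge 600r_{n-1}$.

\begin{defn}
Let $S$ be a subgroup of $G$. A map $\chi\colon W_n\to\{1,\cdots,K_n\}$ is an \textbf{$S$-coloring} if, for $u,v\in W_n$, we have $\chi(u)=\chi(v)$ when $v-u\in S$, and $\chi(u)\ne\chi(v)$ when $v-u\in A_n\setminus S$.
\end{defn}

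An $S$-coloring of $W_n$ always exists, as one can color $G/S$ greedily with $|A_n|$ colors. We begin with a combinatorial lemma. The idea of making the boundaries at different scales avoid each other is due to Gao-Jackson \cite{GJ15} (see also \cite[Section 7]{CJMST23}). We need a form in which each scale is seen only through a finite window, and in which finitely many scales can be altered arbitrarily.

\begin{lem}\label{lem:markers}
To each subgroup $S\le G$ and each sequence $(\chi_n)_{n\ge1}$, where $\chi_n$ is an $S$-coloring of $W_n$, one can assign elements $q_n\in B_n(2r_n)$ in a Borel way so that the following holds. Let $(q_n)$ and $(\tilde q_n)$ be assigned to $(S,(\chi_n))$ and $(S,(\tilde\chi_n))$, and let $a\in G$. If
\begin{align*}
\tilde\chi_n(u)=\chi_n(u+a)\quad\text{whenever } u,u+a\in W_n
\end{align*}
for all large $n$, then $\tilde q_n+a-q_n\in S$ for all large $n$.
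\end{lem}

\begin{proof}
Set $Q=G/S$. Let $\rho_n(u,v)$ be the least $r$ such that $v-u$ lies in the image of $B_n(r)$, and $\infty$ if there is no such $r$. These are translation invariant extended metrics on $Q$ with $\rho_{n+1}\le\rho_n$. A $\rho_n$-ball of radius $3r_n$ is covered by $6^n$ balls of radius $r_n/2$, so it contains at most $6^n$ points at mutual distances greater than $r_n$.

The map $\chi_n$ induces a coloring of the $\rho_n$-ball of radius $(K_n+5)r_n$ about $0\in Q$. Extend it to $Q$ by giving the remaining points distinct colors greater than $K_n$. Distinct points at $\rho_n$-distance at most $4r_n$ then have distinct colors. Go through the colors in increasing order, and put a point in $N_n$ if no point already in $N_n$ is within distance $r_n$ of it. The points of $N_n$ are more than $r_n$ apart, and every point of $Q$ is within $r_n$ of $N_n$. Whether a point of color $k$ belongs to $N_n$ is determined by the colors within distance $(k-1)r_n$ of it.

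We define maps $p_n^m\colon Q\to N_n$ for $1\le m\le n$, by recursion on $n$ and downward recursion on $m$. Let $p_n^n(u)$ be the point of least color among the points of $N_n$ within $r_n$ of $u$. Let $m<n$. Say that an index $j>m$ is \emph{active} at $c\in N_m$ if $p_j^{m+1}$ is not constant on the $\rho_m$-ball of radius $6r_m$ about $c$. Let $k_m(c,n)$ be the number of $j$ with $m<j<n$ that are active at $c$, and set
\begin{align*}
R_m(c,n)=\min\{2r_m,\ r_m+3t_mk_m(c,n)\}.
\end{align*}
Let $\theta_n^m(u)$ be the point of least color among those $c\in N_m$ with $\rho_m(u,c)\le R_m(c,n)$, and define $p_n^m=p_n^{m+1}\circ\theta_n^m$.

We claim the following.
\begin{itemize}
\item[$(\ast)$] For every $m\ge1$ and every $\rho_m$-ball $B$ of radius $t_m$, there are at most $6^m+1$ indices $n\ge m$ such that $p_n^m$ is not constant on $B$.
\end{itemize}
It suffices to fix $J$ and bound the number of such indices with $n\le J$. We do this by downward induction on $m\le J$, the case $m=J$ being trivial. Let $m<J$. Since $t_{m+1}=6r_m$, the induction hypothesis shows that at most $6^{m+1}+1$ indices $j\le J$ are active at any $c\in N_m$. Hence, $R_m(c,n)=r_m+3t_mk_m(c,n)$ for $m<n\le J$.

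Let $u$ be the center of $B$, and suppose that $m<n\le J$ and $p_n^m(v)\ne p_n^m(v')$ for some $v,v'\in B$. Then, $p_n^{m+1}$ takes different values at $\theta_n^m(v)$ and $\theta_n^m(v')$. In particular these two points differ, so there is $c\in N_m$ whose ball of radius $R_m(c,n)$ contains exactly one of $v$ and $v'$. This gives
\begin{align}\label{eq:radius}
|\rho_m(u,c)-R_m(c,n)|\le t_m.
\end{align}
The points $c$, $\theta_n^m(v)$, and $\theta_n^m(v')$ are all within $3r_m$ of $u$, so $n$ is active at $c$. If $n<n'\le J$ are both active at $c$, then $R_m(c,n')-R_m(c,n)\ge3t_m$, so \eqref{eq:radius} cannot hold for both. Thus, different indices $n$ give different points $c$, and there are at most $6^m$ possible points $c$. Allowing also for $n=m$, we obtain $(\ast)$.

Next, we record how far the construction looks. To compute $p_n^m(u)$ for $m<n$, one needs the colored set $N_m$ within $2r_m$ of $u$, and the values of $p_j^{m+1}$, $m<j\le n$, within $\rho_m$-distance $8r_m$ of $u$. By induction, $p_n^m(u)$ is computed by a translation equivariant rule from the parts of the colored sets $N_j$, $m\le j\le n$, that lie within $\rho_j$-distance
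\begin{align}\label{eq:local}
2r_j+8(r_m+\cdots+r_{j-1})\le 3r_j
\end{align}
of $u$.

We have $\rho_n(0,p_n^1(0))\le 2(r_1+\cdots+r_{n-1})+r_n\le2r_n$. Let $q_n$ be the first representative of $p_n^1(0)$ in $B_n(2r_n)$. The assignment is Borel, since every step quantifies only over countable sets.

Now, let $(\tilde\chi_n)$ and $a$ be as in the statement, and mark the objects built from $(\tilde\chi_n)$ with a tilde. For all large $j$, we have $a\in B_j(r_j)$, and the colored sets $\tilde N_j$ and $N_j-a$ coincide in the $\rho_j$-ball of radius $4r_j$ about $0$. Indeed, this part of $\tilde N_j$ is determined by $\tilde\chi_j$ on $B_j((K_j+3)r_j)$. Fix $m\ge2$ such that this holds for all $j\ge m$ and $a\in B_{m-1}(r_{m-1})$. For $n\ge m$, set
\begin{align*}
u_n=\theta_n^{m-1}\circ\cdots\circ\theta_n^1(0)
\quad\text{and}\quad
\tilde u_n=\tilde\theta_n^{m-1}\circ\cdots\circ\tilde\theta_n^1(0).
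\end{align*}
Both points are within $\rho_m$-distance $3r_{m-1}$ of $0$. By \eqref{eq:local},
\begin{align*}
p_n^1(0)=p_n^m(u_n)
\quad\text{and}\quad
\tilde p_n^1(0)+a=\tilde p_n^m(\tilde u_n)+a=p_n^m(\tilde u_n+a).
\end{align*}
The points $u_n$ and $\tilde u_n+a$ lie in the $\rho_m$-ball of radius $t_m$ about $0$. By $(\ast)$, $p_n^m$ is constant on this ball for all large $n$.
\end{proof}

Lemma \ref{lem:markers} yields a criterion for hypersmoothness.

\begin{lem}\label{lem:criterion}
Let $M\act X$ be a Borel action and $Y$ be a standard Borel space. Suppose that maps $\chi_n^x\colon W_n\to\{1,\cdots,K_n\}$ and $\pi_n^x\colon W_n\to Y$ depend on $x\in X$ in a Borel way and satisfy the following.
\begin{itemize}
\item[(1)] For every $x$ and all large $n$, $\chi_n^x$ is an $S(x)$-coloring, and $\pi_n^x(u)=\pi_n^x(v)$ when $v-u\in S(x)$.
\item[(2)] For every $x$, every $a\in M$, and all large $n$, we have $\chi_n^{ax}(u)=\chi_n^x(u+a)$ and $\pi_n^{ax}(u)=\pi_n^x(u+a)$ whenever $u,u+a\in W_n$.
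\item[(3)] If $\pi_n^x(u)=\pi_n^y(v)$ for some $n,u,v$, then $x\,E_M^X\,y$.
\end{itemize}
Then, $E_M^X$ is hypersmooth.
\end{lem}

\begin{proof}
Whenever $\chi_n^x$ is not an $S(x)$-coloring, replace it by the greedy one. This changes finitely many terms for each $x$, so (2) still holds. Let $q_n(x)$ be given by Lemma \ref{lem:markers} and define $\Phi_n(x)=\pi_n^x(q_n(x))$. For $a\in M$ and all large $n$,
\begin{align*}
\Phi_n(ax)=\pi_n^x(q_n(ax)+a)=\pi_n^x(q_n(x))=\Phi_n(x).
\end{align*}
Together with (3), this shows that $E_M^X$ is the increasing union of the smooth relations $\{(x,y)\mid\forall\,n\ge m,\ \Phi_n(x)=\Phi_n(y)\}$.
\end{proof}

In several cases, the required data come from an action of the whole group $G$. Set $Z=(X\sqcup\{\ast\})^G$, on which $G$ acts by $(uz)(g)=z(g+u)$.

\begin{lem}\label{lem:group}
Let $M\act X$ be a Borel action. Suppose that Borel maps $z_n\colon X\to Z$ satisfy the following for every $x\in X$.
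\begin{itemize}
\item[(a)] Each $z_n(x)$ takes some value other than $\ast$, and all such values are $E_M^X$-equivalent to $x$.
\item[(b)] For every $a\in M$, we have $z_n(ax)=az_n(x)$ for all large $n$.
\item[(c)] An element of $W_n-W_n$ fixes $z_n(x)$ if and only if it belongs to $S(x)$.
\end{itemize}
Then, $E_M^X$ is hypersmooth.
\end{lem}

\begin{proof}
For each $d\in G$, take a Borel function $c_d\colon Z\to\{0,1,2\}$ that is proper for $d$. Identifying $\{0,1,2,3\}^{A_n}$ with $\{1,\cdots,K_n\}$, apply Lemma \ref{lem:criterion} to $\pi_n^x(u)=uz_n(x)$ and $\chi_n^x(u)=(c_d(uz_n(x)))_{d\in A_n}$.
\end{proof}

The next proposition handles the orders without a largest archimedean class.

\begin{prop}\label{prop:cosets}
If every finitely generated subgroup of $G$ has a coset contained in $M$, then $E_M^X$ is hypersmooth for every Borel action $M\act X$.
\end{prop}

\begin{proof}
Set $G_k=\langle g_1,\cdots,g_k\rangle$ and fix a coset $U_k\subset M$ of $G_k$. Define $\zeta_k(x)\in Z$ by $\zeta_k(x)(g)=gx$ for $g\in U_k$ and $\zeta_k(x)(g)=\ast$ otherwise. We have $\zeta_k(ax)=a\zeta_k(x)$ for $a\in M\cap G_k$. The stabilizer of $\zeta_k(x)$ is contained in $S(x)$. Conversely, if $ax=bx$ with $a,b\in M$, then $a-b$ fixes $\zeta_k(x)$ as soon as $a,b\in G_k$.

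Hence, there is a least $k=k(n,x)\ge n$ such that every element of $S(x)\cap(W_n-W_n)$ fixes $\zeta_k(x)$. For $a\in M\cap G_n$ and $k\ge n$, the points $\zeta_k(ax)$ and $\zeta_k(x)$ have the same stabilizer, so $k(n,ax)=k(n,x)$. Thus, Lemma \ref{lem:group} applies to $z_n(x)=\zeta_{k(n,x)}(x)$.
\end{proof}

We now come to the main case.

\begin{prop}\label{prop:halfspace}
If $M$ contains $\{g\in G\mid\varphi(g)\ge1\}$ for a nonzero homomorphism $\varphi\colon G\to\RR$, then $E_M^X$ is hypersmooth for every Borel action $M\act X$.
\end{prop}

\begin{proof}
Set $P=\{\varphi\ge1\}$. The monoid $\{\varphi\ge0\}$ acts on $X^P$ by shifts, and $x\mapsto(gx)_{g\in P}$ is a Borel reduction of $E_M^X$ to the orbit equivalence relation of this action. Hence, we may assume $M=\{\varphi\ge0\}$. In particular, $\ker\varphi$ acts by Borel automorphisms. If $ax=bx$ and $\varphi(g)\ge\varphi(b)$, then $(g+a-b)x=gx$. Therefore, for each $h\in S(x)$,
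\begin{align}\label{eq:period}
(g+h)x=gx\quad\text{whenever $\varphi(g)$ is large enough.}
\end{align}

\medskip\noindent\emph{Step 1: stabilizers.}
On the invariant set where $S(x)\not\subset\ker\varphi$, let $h$ be the first element of $S(x)$ with $\varphi(h)>0$. Let $z(x)(g)$ be the eventual value of $(g+kh)x$ as $k\to\infty$, which exists by \eqref{eq:period}. We have $z(ax)=az(x)$ for $a\in M$, and the stabilizer of $z(x)$ is $S(x)$. Lemma \ref{lem:group} applies with $z_n=z$.

Next, consider the invariant set where $S(x)\subset\ker\varphi$ and no point of $Mx$ is fixed by all of $S(x)$. Define
\begin{align*}
s_n(x)=\inf\{\varphi(g)\mid g\in M \text{ and $gx$ is fixed by } S(x)\cap(W_n-W_n)\}.
\end{align*}
This is finite by \eqref{eq:period} and nondecreasing in $n$. If $\varphi(g)>s_n(x)$, then $gx$ is fixed by $S(x)\cap(W_n-W_n)$. Hence, $s_n(x)\to\infty$. For $a\in M$, we have $s_n(ax)=s_n(x)-\varphi(a)$ once $s_n(x)>\varphi(a)$. Thus, Lemma \ref{lem:group} applies if we set $z_n(x)(g)=gx$ for $\varphi(g)>s_n(x)$ and $z_n(x)(g)=\ast$ otherwise.

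On the rest of $X$, sending $x$ to $gx$ for the first $g\in M$ such that $S(x)$ fixes $gx$ is a Borel reduction. Its image lies in the Borel set of points satisfying
\begin{align}\label{eq:fixed}
S(x)\subset\ker\varphi\quad\text{and}\quad hx=x\text{ for all }h\in S(x).
\end{align}
Since $M$ maps this set into itself, we may assume from now on that every $x\in X$ satisfies \eqref{eq:fixed}.

\medskip\noindent\emph{Step 2: the dichotomy.}
Let $\|g\|$ be the minimum of $\sum_i i|k_i|$ over all expressions $g=\sum_ik_ig_i$. This function is symmetric and subadditive. There are $2\cdot3^{j-1}$ words of total weight $j\ge1$ in the letters $\pm g_i$, where $\pm g_i$ has weight $i$. Hence, at most $3^\lambda$ elements satisfy $\|g\|\le\lambda$ for $\lambda\in\NN$. Number the pairs $(g,k)\in M\times\NN$ by $0,1,2,\cdots$ in order of nondecreasing $\|g\|+k$. A pair with $\|g\|+k\le\lambda$ receives a number less than $8^\lambda$.

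Fix $d\in G$ with $\varphi(d)>0$. By \eqref{eq:fixed}, $d$ has no fixed point in $X$. Applying Definition \ref{def:CV} to a Borel injection $X\to2^\NN$, we get a Borel function $\ell_d\colon X\to\NN$ that is proper for $d$. For $x\in X$, $u\in G$, and $\lambda\in\NN$, define
\begin{align*}
H_d(x,u,\lambda)=\max\big(\{0\}\cup\{\varphi(g)\mid g\in M,\ \|g-u\|+\ell_d(gx)\le\lambda\}\big).
\end{align*}

Let $\iota(x)$ be the least number of a pair of the form $(g,\ell_d(gx))$ with $g\in M$. The function $\iota$ is proper for $d$, because $\ell_d(gx)\ne\ell_d((g+d)x)$ for every $g\in M$. Let $\kappa=\iota''$ be its twofold Cole-Vishkin reduction and set
\begin{align*}
C_d&=\{x\in X\mid \kappa(dx)>\kappa(x)\text{ and }\kappa(dx)>\kappa((2d)x)\},\\
X_d&=\{x\in X\mid\text{for every $g\in M$, } (g+kd)x\in C_d\text{ for infinitely many }k\in\NN\}.
\end{align*}
The set $X_d$ is Borel. It is $E_M^X$-invariant, because each sequence $(g+kd)_k$ eventually lies in $a+M$ for any given $a\in M$. The points $x$ and $dx$ never both lie in $C_d$. Hence, we obtain a Borel function $c_d\colon X_d\to\{0,1,2\}$ that is proper for $d$ by setting $c_d=2$ on $C_d$, and elsewhere letting $c_d(x)$ be the parity of the least $k$ with $(kd)x\in C_d$.

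We claim that
\begin{align}\label{eq:slow}
x\notin X_d\ \Longrightarrow\ H_d(x,0,\lambda)<\sqrt\lambda\text{ for all large }\lambda.
\end{align}
Suppose that $H_d(x,0,\lambda)\ge\sqrt\lambda$ for infinitely many $\lambda$. Fix $a\in M$ and set $y_k=(a+kd)x$. For such a $\lambda\ge1$, take $g\in M$ with $\varphi(g)\ge\sqrt\lambda$ and $\|g\|+\ell_d(gx)\le\lambda$. If $\lambda$ is large and $0\le k\le\lambda^{1/3}$, then $v=g-a-kd$ belongs to $M$ and satisfies $vy_k=gx$ and $\|v\|+\ell_d(vy_k)\le2\lambda$. Hence, $\iota(y_k)<2^{6\lambda}$ for these $k$, which gives
\begin{align*}
\kappa(y_k)<b:=2\lceil\log_2(12\lambda)\rceil\quad\text{for }0\le k\le\lambda^{1/3}-2.
\end{align*}
A sequence in $\{0,\cdots,b-1\}$ with distinct consecutive terms and no interior local maximum first decreases and then increases, so it has fewer than $2b$ terms. Thus, for large $\lambda$, we have $y_k\in C_d$ for some $k$ between $\lambda^{1/3}/2$ and $\lambda^{1/3}$. Letting $\lambda\to\infty$, we get $x\in X_d$, and \eqref{eq:slow} follows.

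\medskip\noindent\emph{Step 3: coloring the windows.}
Take $w_n\in G$ with $w_n+W_n\subset M$, and set $\pi_n^x(u)=(u+w_n)x$. By \eqref{eq:fixed}, these maps satisfy their part of (1)--(3) in Lemma \ref{lem:criterion}. We will define $\chi_n^x=(\chi_{n,d}^x)_{d\in A_n}$ with $\chi_{n,d}^x\colon W_n\to\{0,1,2,3\}$. For large $n$, we need all coordinates to be constant on cosets of $S(x)$ and to satisfy (2), and we need $\chi_{n,d}^x(u)\ne\chi_{n,d}^x(u+d)$ for $d\notin S(x)$. It is enough to treat $d$ with $\varphi(d)\ge0$, since the same coordinate works for $-d$.

If $\varphi(d)=0$, take a Borel function $c_d\colon X\to\{0,1,2\}$ that is proper for the automorphism $d$, and set $\chi_{n,d}^x=c_d\circ\pi_n^x$. On the invariant set $\bigcap_{\varphi(d)>0}X_d$, the same formula works for every $d$ by Step 2, so we are done there.

The complement splits into countably many invariant Borel sets according to the first $e$ with $\varphi(e)>0$ and $x\notin X_e$. We work on one of them and write $H=H_e$. The function $H$ is nondecreasing in $\lambda$, and $H(x,0,\lambda)\to\infty$ as $\lambda\to\infty$. Moreover,
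\begin{align}
H(x,u,\lambda)&\le H(x,v,\lambda+\|u-v\|), \label{eq:H1}\\
H(x,u+h,\lambda)&=H(x,u,\lambda) &&\text{if } h\in S(x), \label{eq:H2}\\
H(ax,u,\lambda)&=H(x,u+a,\lambda)-\varphi(a) &&\text{if } a\in M,\ H(x,u+a,\lambda)>\varphi(a). \label{eq:H3}
\end{align}
Here, \eqref{eq:H1} is the triangle inequality, and \eqref{eq:H2} follows from \eqref{eq:fixed} by substituting $g+h$ for $g$. For \eqref{eq:H3}, each $g$ competing on the left gives a competitor $g+a$ on the right, and the $g$ attaining the maximum on the right satisfies $g-a\in M$.

Set $m_n=\max_{u\in W_n}\|u\|$, and take $\varepsilon_n>0$ smaller than every positive value of $\varphi$ on $A_n$. Choose an integer $L_n\ge m_n+n$ such that $m_n\sqrt{3L_n}/L_n<\varepsilon_n/4$, and define
\begin{align*}
F_n^x(u)=\frac1{L_n}\sum_{\lambda=L_n+1}^{2L_n}H(x,u,\lambda)\qquad(u\in W_n).
\end{align*}
By \eqref{eq:H1}, each summand lies between $H(x,0,\lambda-m_n)$ and $H(x,0,\lambda+m_n)$. Shifting the range of summation by $m_n$ exchanges $m_n$ terms, each lying in $[0,H(x,0,3L_n)]$. By this and \eqref{eq:slow}, for all large $n$ and all $u\in W_n$,
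\begin{align}\label{eq:almost}
|F_n^x(u)-F_n^x(0)|\le\frac{m_nH(x,0,3L_n)}{L_n}<\frac{\varepsilon_n}4.
\end{align}
For $d\in A_n$ with $\varphi(d)>0$, define
\begin{align*}
\chi_{n,d}^x(u)=\left\lfloor\frac{2(\varphi(u)-F_n^x(u))}{\varphi(d)}\right\rfloor \bmod 4.
\end{align*}
This is constant on cosets of $S(x)$ by \eqref{eq:fixed} and \eqref{eq:H2}. When \eqref{eq:almost} holds and $u,u+d\in W_n$, passing from $u$ to $u+d$ increases the number inside the floor by an amount in $(1,3)$. The floor therefore increases by $1$, $2$, or $3$, and $\chi_{n,d}^x(u)\ne\chi_{n,d}^x(u+d)$.

Finally, let $a\in M$. For $u,u+a\in W_n$ and $\lambda>L_n$, we have $H(x,u+a,\lambda)\ge H(x,0,n)$, and the latter exceeds $\varphi(a)$ for large $n$. By \eqref{eq:H3},
\begin{align*}
\varphi(u)-F_n^{ax}(u)=\varphi(u+a)-F_n^x(u+a),
\end{align*}
so $\chi_{n,d}^{ax}(u)=\chi_{n,d}^x(u+a)$. None of the lower bounds on $n$ used above depends on $d$ or $u$. Thus, Lemma \ref{lem:criterion} applies.
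\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ordered}}]
Write $g\le g'$ when $g'-g\in M$. This is a translation invariant total preorder on $G$. By Proposition \ref{prop:cosets}, we may assume that some finitely generated subgroup $G'$ has no coset contained in $M$. Choose finitely many generators of $G'$ from $M$, and let $e$ be their sum. Every $h\in G'$ satisfies $-ke\le h\le ke$ for some $k\in\NN$. Since $G'\not\subset M$, we have $-e\notin M$. For every $g\in G$, there is $h\in G'$ with $g+h\notin M$, so $g\le-h\le ke$ for some $k$.

Thus, in the totally ordered group $G/(M\cap-M)$, the element $e$ is strictly positive and its multiples are cofinal. The quotient by the largest convex subgroup not containing $e$ is archimedean, so it embeds in $\RR$ as an ordered group by H\"older's theorem. We obtain a homomorphism $\varphi\colon G\to\RR$ with $\varphi(e)>0$ and $\varphi\ge0$ on $M$. If $\varphi(g)\ge1$, then $-g\notin M$, so $g\in M$. By Proposition \ref{prop:halfspace}, $E_M^X$ is hypersmooth. When $M$ acts by countable-to-one maps, $E_M^X$ has countable classes and is therefore hyperfinite.
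\end{proof}

\begin{rem}
In Step 3, the colors depend on the pair $(x,u)$ and not only on the point $(u+w_n)x$. This is unavoidable. Already for $M=\NN$, the map that deletes the least element of an infinite subset of $\NN$ has no proper Borel function with finitely many values (see \cite{KST99}).
\end{rem}

We apply Theorem \ref{thm:ordered} to boundary actions. Let $\Lambda$ be a nonzero countable totally ordered abelian group and $T$ be a countable $\Lambda$-tree (see \cite[Chapter 2]{Chi01}). A \textbf{ray} is an isometric embedding $\gamma\colon\Lambda_{\ge0}\to T$. The monoid $\Lambda_{\ge0}$ acts on rays by shifting the parameter, and two rays are \textbf{asymptotic} if they have a common shift. Fix $o\in T$. Every ray is asymptotic to exactly one ray starting at $o$, so isometries of $T$ act on the standard Borel space $\partial T\subset T^{\Lambda_{\ge0}}$ of rays starting at $o$.

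For $\Lambda=\ZZ$, Corollary \ref{cor:trees} is \cite[Theorem A]{KEOSS24}. The passage from the boundary to a shift action is taken from that paper, and it was carried out for several commuting shifts in \cite{Oya26}.

\begin{cor}\label{cor:trees}
Let a countable group $\Gamma$ act on a countable $\Lambda$-tree $T$ by isometries. Suppose that for every ray $\gamma$ there is $t\in\Lambda_{\ge0}$ such that each element of $\Gamma$ fixing $\gamma(0)$ and $\gamma(t)$ fixes $\gamma$ pointwise. Then, the orbit equivalence relation of $\Gamma\act\partial T$ is hyperfinite. In particular, this holds for every free action.
\end{cor}

\begin{proof}
Let $\mathcal R$ be the standard Borel space of all rays. For $p,q\in T$, consider the rays that start at $p$, pass through $q$, and are fixed pointwise by every element fixing $p$ and $q$. They form a Borel set meeting each $\Gamma$-orbit at most once, and these countably many sets cover $\mathcal R$. Hence, $\Gamma\act\mathcal R$ has a Borel transversal and $X=\mathcal R/\Gamma$ is a standard Borel space.

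The shifts commute with $\Gamma$, so they induce a Borel action $\Lambda_{\ge0}\act X$. The natural map $\partial T\to X$ is a Borel reduction of the orbit equivalence relation of $\Gamma$ to $E_{\Lambda_{\ge0}}^X$. By Theorem \ref{thm:ordered}, the former is hypersmooth. Since its classes are countable, it is hyperfinite.
\end{proof}

\section{Lattice points in convex cones}\label{sec:cones}

We turn to cones that are too narrow for Proposition \ref{prop:halfspace}. The proof below adapts the method of \cite[Section 3]{BILV26} for $\NN^2$, which plays a cohomological consequence of hypersmoothness against Ramsey theory.

Let $\Sigma$ denote the $\sigma$-algebra generated by the analytic sets. We use two classical facts. First, every Borel map between standard Borel spaces has a $\Sigma$-measurable right inverse on its image (Jankov-von Neumann, see \cite[Theorem 18.1]{Kec95}). Second, every $\Sigma$-measurable function from the space $[\NN]^\NN$ of infinite subsets of $\NN$ to a finite set is constant on $[A]^\NN$ for some infinite $A\subset\NN$ (Silver and Ellentuck, see \cite[Theorems 19.14 and 29.8]{Kec95}).

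\begin{prop}\label{prop:pointed}
Let $k\ge2$ and let $C\subset\RR^k$ be a convex cone with nonempty interior such that $0\in C$ and the closure of $C$ contains no line. Then, $M=C\cap\ZZ^k$ has a Borel action whose orbit equivalence relation is not hypersmooth.
\end{prop}

\begin{proof}
The linear functionals that are positive on $\overline C\setminus\{0\}$ form a nonempty open set, so one of them, say $\psi$, is injective on $\ZZ^k$. The sublevel sets of $\psi$ in $M$ are finite. Hence, $\psi$ defines a translation invariant order of type $\omega$ on $M$. Let $X$ be the space of strictly increasing maps $M\to\NN$, which we identify with $[\NN]^\NN$ by taking ranges. The monoid $M$ acts on $X$ by $(ax)(m)=x(m+a)$, and it maps each $[A]^\NN$ into itself. Write $E=E_M^X$.

Let $V=(\ZZ/2\ZZ)^2$. When $ax=by$, let $c(x,y)\in V$ consist of the first two coordinates of $a-b$ modulo $2$. Since $ax=a'x$ implies $a=a'$, this is a well-defined Borel map $c\colon E\to V$ with $c(x,y)+c(y,z)=c(x,z)$. As $C$ contains arbitrarily large balls, there are $u,v\in M$ such that $c(x,ux)=(1,0)$ and $c(x,vx)=(0,1)$ for all $x$. Let $D$ be the dihedral group of order $8$, identify its quotient by the center with $V$, and fix a set-theoretic section $\sigma\colon V\to D$.

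Suppose that $E$ is the increasing union of smooth relations $F_n$, where we may take $F_0$ to be equality. By the first fact above, there are $\Sigma$-measurable maps $s_n\colon X\to X$ that are constant on $F_n$-classes and satisfy $s_n(x)\,F_n\,x$. Define
\begin{align*}
\beta_n(x)=\sigma\big(c(s_0(x),s_1(x))\big)\cdots\sigma\big(c(s_{n-1}(x),s_n(x))\big)\in D,
\end{align*}
and set $\tilde c(x,y)=\beta_n(x)\beta_n(y)^{-1}$ for $x\,F_n\,y$. Increasing $n$ multiplies $\beta_n(x)$ and $\beta_n(y)$ on the right by the same element, so $\tilde c\colon E\to D$ is well-defined. It satisfies $\tilde c(x,y)\tilde c(y,z)=\tilde c(x,z)$ and projects to $c$.

The map $x\mapsto(\tilde c(x,ux),\tilde c(x,vx))$ is $\Sigma$-measurable. By the second fact, it takes a constant value $(\xi,\eta)$ on some $[A]^\NN$. For $x\in[A]^\NN$, computing $\tilde c(x,(u+v)x)$ through $ux$ and through $vx$ gives $\xi\eta=\eta\xi$. However, the images of $\xi$ and $\eta$ generate $V$, so $\xi$, $\eta$, and the center generate $D$. This contradicts the fact that $D$ is not abelian.
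\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cones}}]
If $C$ contains an open half-plane, then $M$ contains $\{g\in\ZZ^2\mid\varphi(g)\ge1\}$ for a nonzero linear functional $\varphi$, and Proposition \ref{prop:halfspace} applies. Suppose that $C$ contains no open half-plane. A convex set contains the interior of its closure, so $\overline C$ is neither a half-plane nor the whole plane. Since $\overline C$ has nonempty interior, it contains no line, and Proposition \ref{prop:pointed} applies.
\end{proof}

In higher dimensions, there are cones between the two cases above. The order of type $\omega$ in Proposition \ref{prop:pointed} is not available for the following ones.

\begin{que}
Let $\psi_1,\psi_2$ be linear functionals on $\RR^3$ such that $(\psi_1,\psi_2)$ maps $\ZZ^3$ onto a dense subgroup of $\RR^2$. Does every Borel action of $\{g\in\ZZ^3\mid\psi_1(g)\ge0,\ \psi_2(g)\ge0\}$ generate a hypersmooth equivalence relation?
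\end{que}

\begin{thebibliography}{KEOSS24}

\bibitem[BILV26]{BILV26}
Bal\'azs Bursics, Anett Imolay-Kocsis, Clark Lyons, and Zolt\'an Vidny\'anszky, \emph{Non-hypersmoothness of commuting functions and Borel cohomology}, 2026, Preprint, arXiv:2612.04544.

\bibitem[Chi01]{Chi01}
Ian Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, River Edge, NJ, 2001.

\bibitem[CJMST23]{CJMST23}
Clinton Conley, Steve Jackson, Andrew Marks, Brandon Seward, and Robin Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), no.~16, 3175--3226.

\bibitem[CV86]{CV86}
Richard Cole and Uzi Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), no.~1, 32--53.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), no.~1, 193--225.

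\bibitem[GHZ26]{GHZ26}
Su Gao, Xiangxi Hu, and Jie Zou, \emph{Borel graphs generated by commuting functions}, 2026, Preprint, arXiv:2608.15422.

\bibitem[GJ15]{GJ15}
Su Gao and Steve Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. \textbf{201} (2015), no.~1, 309--383.

\bibitem[Kec95]{Kec95}
Alexander~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer-Verlag, New York, 1995.

\bibitem[KEOSS24]{KEOSS24}
Srivatsav Kunnawalkam~Elayavalli, Koichi Oyakawa, Forte Shinko, and Pieter Spaas, \emph{Hyperfiniteness for group actions on trees}, Proc. Amer. Math. Soc. \textbf{152} (2024), no.~9, 3657--3664.

\bibitem[KST99]{KST99}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), no.~1, 1--44.

\bibitem[Oya26]{Oya26}
Koichi Oyakawa, \emph{Borel complexity for product of trees and commuting partial maps}, 2026, Preprint, arXiv:2609.34068.

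\bibitem[SWY26]{SWY26}
Forte Shinko, Felix Weilacher, and Jing Yu, \emph{Hyperfiniteness of bounded-to-one actions of commutative monoids}, 2026, Preprint, arXiv:2608.18439.

\bibitem[Wan26]{Wan26}
Ruijun Wang, \emph{Borel graphs generated by finitely many bounded-to-1 commuting Borel functions and hyperfinite equivalence relations}, 2026, Preprint, arXiv:2608.01231.

\bibitem[WYZ26]{WYZ26}
Jinmin Wang, Jing Yu, and Jingming Zhu, \emph{Asymptotic dimension of commutative monoid actions}, 2026, Preprint, arXiv:2609.26954.

\end{thebibliography}

\end{document}
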